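\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\GEQ}{\succcurlyeq}
\newcommand{\LEQ}{\preccurlyeq}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[The Berkovich--Grizzell conjecture]{Races among products: the Berkovich--Grizzell conjecture and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $y>z>1$ and $m\geq yz+2$, and suppose that $z$ does not divide $y$. We prove that
\[P_1(n)\geq P_2(n)\]
for all $n$, and we find every case of equality. Here $P_1(n)$ counts the partitions of $n$ into parts congruent to $1$, $y+z$, or $yz \pmod m$, and $P_2(n)$ counts those into parts congruent to $z$, $y$, or $yz+1 \pmod m$, all parts being less than a given multiple $Lm$ of $m$. When $z$ divides $y$, we show that the inequality fails only for $n$ below a bound independent of $L$ and $m$. This settles a 2011 conjecture of Berkovich and Grizzell. We also treat any number of residues. Under mild non-degeneracy conditions and for large $m$, such an inequality holds for every $L$ exactly when it holds for $L=1$ and the winning residues do not have the larger sum.
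\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The Rogers--Ramanujan identities \cite{RR} state that
\begin{equation}\label{RR}
\sum_{n=0}^{\infty}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty}
\qquad\text{and}\qquad
\sum_{n=0}^{\infty}\frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty},
\end{equation}
where, for $0\leq L\leq\infty$,
\[
(a;q)_L=\prod_{0\leq j<L}(1-aq^j),\qquad (a_1,\dots,a_k;q)_L=(a_1;q)_L\cdots(a_k;q)_L.
\]
For power series $F$ and $G$, in one or several variables, write $F\GEQ G$ if $F-G$ has no negative coefficient. A look at the two sums in \eqref{RR} shows that
\begin{equation}\label{RRineq}
\frac{1}{(q,q^4;q^5)_\infty}\GEQ\frac{1}{(q^2,q^3;q^5)_\infty}.
\end{equation}

In 1987 Ehrenpreis asked for a proof of \eqref{RRineq} that avoids \eqref{RR}, and in 1999 Kadell \cite{Ka} found an injective one. Berkovich and Garvan \cite{BGa} passed to finite products in 2005, proving the case $m=y+z$ of the next theorem. The general case was published by Bridges \cite{Br} in 2020.

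\begin{theorem}\label{TwoThm}
If $L,m>0$, $y>z>1$, and $z\nmid y$, then
\[
\frac{1}{(q,q^{y+z-1};q^m)_L}\GEQ\frac{1}{(q^z,q^y;q^m)_L}.
\]
\end{theorem}

For three residues, Andrews \cite{An1} obtained the case $y=3$ of the following inequality by his method of anti-telescoping. The full statement is the main result of Berkovich and Grizzell \cite{BG1}.

\begin{theorem}\label{BGThm}
If $L>0$ and $y>1$ is odd, then
\[
\frac{1}{(q,q^{y+2},q^{2y};q^{2y+2})_L}\GEQ\frac{1}{(q^2,q^y,q^{2y+1};q^{2y+2})_L}.
\]
For $n>0$, the coefficients of $q^n$ on the two sides agree precisely when $n=y$, or $n\leq y+1$ is even, or $(L,y,n)=(1,3,9)$.
\end{theorem}

Their injection depends on the modulus being exactly $2y+2$. They conjectured that neither this modulus nor the residue $2$ is essential. Define $a(n)=a(L,m,x,y,z,n)$ by
\begin{equation}\label{maindiff}
\frac{1}{(q,q^x,q^{yz};q^m)_L}-\frac{1}{(q^z,q^y,q^{yz+1};q^m)_L}=\sum_{n=0}^{\infty}a(n)q^n.
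\end{equation}

\begin{conjecture}[{\cite[Conjecture 5.1]{BG1}}]\label{BGConj}
Let $L>0$, $y>z>1$, $y<x\leq y+z$, and $m\geq yz+2$. All $a(n)$ are non-negative if and only if $z\nmid y$. If $z\mid y$, then only finitely many $a(n)$ are negative.
\end{conjecture}

The same authors later found two more families. In \cite{BG2} they proved that
\begin{equation}\label{dominant}
\frac{1}{(q^u,q^v,q^{ru+sv};q^m)_L}\GEQ\frac{1}{(q^{ru},q^{sv},q^{u+v};q^m)_L}
\end{equation}
for all positive integers $L,m,u,v,r,s$, together with an analogue for four residues. In \cite{BG3} they showed that
\begin{equation}\label{twosymbols}
\frac{1}{(q^u;q^m)_K(q^{rsu};q^{rm})_L}\GEQ\frac{1}{(q^{su};q^m)_K(q^{ru};q^{rm})_L}
\end{equation}
when $\gcd(r,s)=1$ and $K\geq L$. The hardest case of the conjecture is $x=y+z$. It is not of the form \eqref{dominant}, and \eqref{twosymbols} meets it only at $z=2$, $m=2y+2$. To our knowledge the conjecture has remained open.

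Our main result is the following. Let $r(n)$ be the number of pairs $(i,k)$ of non-negative integers with $iy+kz=n$.

\begin{theorem}\label{MainThm}
Let $L>0$, $y>z>1$, $1\leq x\leq y+z$, and $m\geq yz+2$, and suppose that $z\nmid y$. Then $a(n)\geq0$ for every $n$. Moreover, $a(n)=0$ if and only if one of the following holds:
\begin{enumerate}
\item $n<yz$ and $r(n)=\floor{n/x}+1$;
\item $(x,y,z,n)=(5,3,2,9)$, and $L=1$ or $m>8$.
\end{enumerate}
\end{theorem}

If $y$ and $z$ are coprime, then $r(n)\leq1$ for $n<yz$, so condition (1) says that $n<x$ and that $n$ is either $y$ or a multiple of $z$. Thus Theorem \ref{BGThm} is the case $z=2$, $x=y+2$, $m=2y+2$. In terms of partitions, $a(n)=P_1(n)-P_2(n)$, where $P_1(n)$ and $P_2(n)$ count the partitions of $n$ into parts less than $Lm$ that are congruent modulo $m$ to $1,x,yz$ and to $z,y,yz+1$, respectively. (For $x=1$ the first class comes in two colors.) Since each $a(n)$ is constant for large $L$, the theorem also holds for $L=\infty$.

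In section \ref{sec:comparison} we compare both products in \eqref{maindiff} with a single third product, which reduces the problem to an inequality that does not involve $L$. Section \ref{sec:proof} establishes that inequality and with it Theorem \ref{MainThm}. Section \ref{sec:generalization} deals with any number of residues. It contains the criterion announced in the abstract (Corollary \ref{Criterion}) and the case $z\mid y$ of the conjecture (Corollary \ref{DivCor}). Section \ref{sec:conclusion} gives one more application and lists what remains open.

\section{The Comparison} \label{sec:comparison}

We write $F(n)$ for the coefficient of $q^n$ in a series $F$, with $F(n)=0$ for $n<0$. The relation $\GEQ$ is preserved under multiplication by a series with non-negative coefficients, and we use this without comment. Part (a) of our first lemma is essentially a 1971 theorem of Andrews \cite{An2}.

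\begin{lemma}\label{easy}
\emph{(a)} If $0\leq s\leq t$ and $0<u_i\leq v_i$ for $1\leq i\leq k$, then
\[
\frac{q^s}{(1-q)\prod_i(1-q^{u_i})}\GEQ\frac{q^t}{(1-q)\prod_i(1-q^{v_i})}.
\]
\emph{(b)} If $g=\gcd(u,v)$ and $\ell=\lcm(u,v)$, then
\[
\frac{1}{(1-q^u)(1-q^v)}\LEQ\frac{1}{(1-q^g)(1-q^\ell)}\LEQ\frac{1}{(1-q)(1-q^\ell)}.
\]
\end{lemma}

\begin{proof}
In (a), the coefficient of $q^n$ on the left counts the non-negative solutions of $s+\sum\nu_iu_i\leq n$, and similarly on the right. In (b), the equation $iu+kv=n$ has no solution unless $g\mid n$. The possible values of $iu$ lie in $[0,n]$ and are congruent modulo $\ell$, so there are at most $\floor{n/\ell}+1$ of them.
\end{proof}

The next lemma measures the effect of replacing a pair of residues $u,v$ by the pair $0,u+v$. Its lower bound comes from anti-telescoping \cite{An1}. For the upper bound we pair the terms in which the numbers of parts of the two kinds are interchanged, an idea used in \cite{BGa} and \cite{Mc}.

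\begin{lemma}\label{key}
Let $U,V,p$ be indeterminates and let $K\geq1$. Put $\Omega=1/(p,UVp;p)_K$, and define $\Theta$ by
\[
\frac{1}{(U,V;p)_{K+1}}=\frac{\Omega}{(1-U)(1-V)}-\Theta.
\]
Then
\begin{equation}\label{keyineq}
p\,\Omega\LEQ\Theta\LEQ\frac{p(1-UVp^2)}{(1-p)(1-Up)(1-Vp)}\cdot\frac{1-p^K}{1-UVp^{K+1}}\,\Omega.
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{Theta}
(1-U)(1-V)\Theta=\frac{1}{(p,UVp;p)_K}-\frac{1}{(Up,Vp;p)_K}.
\end{equation}
Change the first product into the second one pair of factors at a time. Since
\[(1-Up^j)(1-Vp^j)-(1-p^j)(1-UVp^j)=p^j(1-U)(1-V),\]
this gives
\[
\Theta=\sum_{j=1}^{K}\frac{p^j}{(Up,Vp;p)_j\,(p^j,UVp^j;p)_{K-j+1}}.
\]
Every term is $\GEQ0$ and the first is $\GEQ p\,\Omega$. This is the lower bound.

For the upper bound, write $1/(tp;p)_K=\sum_{i\geq0}h_it^i$. Thus $h_i$ is the generating function, in $p$, for partitions into exactly $i$ parts, each at most $K$. The right side of \eqref{Theta} is $\sum_{i,k}h_ih_k\bigl((UV)^k-U^iV^k\bigr)$. The terms with $i=k$ vanish. Adding the terms indexed by $(k+d,k)$ and $(k,k+d)$, we find
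\[
\Theta=\sum_{k\geq0}\sum_{d\geq1}h_{k+d}\,h_k\,(UV)^k\,\frac{1-U^d}{1-U}\cdot\frac{1-V^d}{1-V}.
\]
Subtracting $1$ from each part of a partition shows that $h_i\LEQ p^i/(p;p)_{K-1}$. We apply this to $h_{k+d}$, after which the two sums separate:
\[
\Theta\LEQ\frac{1}{(p;p)_{K-1}}\;\sum_{k\geq0}h_k(UVp)^k\;\sum_{d\geq1}p^d\,\frac{1-U^d}{1-U}\cdot\frac{1-V^d}{1-V}.
\]
The sum over $k$ is $1/(UVp^2;p)_K$. The sum over $d$ is a combination of four geometric series and equals
\[
\frac{p(1-UVp^2)}{(1-p)(1-Up)(1-Vp)(1-UVp)}.
\]
The resulting product is the right side of \eqref{keyineq}.
\end{proof}

Although we do not need the fact, the upper bound is what one gets by keeping two terms of the terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR}.

For the rest of this section let $x=y+z$ and $w=yz$. Replacing the pair $1,w$ by $0,w+1$ in the first product of \eqref{maindiff}, and the pair $z,y$ by $0,x$ in the second, leads to the same three residues $0,x,w+1$. Accordingly we set
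\begin{align}
G&=\frac{1}{(q^m,q^{m+x},q^{m+w+1};q^m)_{L-1}},\notag\\
D&=\frac{1}{(1-q)(1-q^x)(1-q^w)}-\frac{1}{(1-q^z)(1-q^y)(1-q^{w+1})},\notag\\
E&=\frac{q^m}{(1-q^x)(1-q^m)}\left(\frac{1}{1-q^{m+1}}+\frac{q^{m+w}}{1-q^{m+w}}\right).\label{Edef}
\end{align}
The series $D$ is the difference \eqref{maindiff} for $L=1$. Neither $D$ nor $E$ depends on $L$.

\begin{proposition}\label{reduction}
Let $H$ be a series whose coefficients are non-decreasing, and suppose that $E-q^m\LEQ H$. Then for every $L>0$,
\[
\sum_{n=0}^\infty a(n)q^n\GEQ G\,(D-H).
\]
\end{proposition}

\begin{proof}
We have $H\GEQ E-q^m\GEQ0$, which settles the case $L=1$. Let $K=L-1\geq1$ and $p=q^m$, and call the two products in \eqref{maindiff} $F_1$ and $F_2$. Put $b=m+w+1$ and note that $b\geq x$.

Use the upper bound of Lemma \ref{key} with $(U,V)=(q,q^w)$, and multiply by $1/(q^x;p)_L$. Since
\[\frac{1-UVp^2}{(1-Up)(1-Vp)}=\frac1{1-Up}+\frac{Vp}{1-Vp},\]
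we obtain
\[
F_1\GEQ\frac{G}{(1-q)(1-q^x)(1-q^w)}-\frac{(1-p^K)\,G\,E}{1-p^Kq^b}.
\]
Next use the lower bound with $(U,V)=(q^z,q^y)$, and multiply by $1/(q^{w+1};p)_L$. This yields
\[
F_2\LEQ\frac{G}{(1-q^z)(1-q^y)(1-q^{w+1})}-q^mG.
\]
Hence
\begin{equation}\label{almost}
F_1-F_2\GEQ G\,(D+q^m)-(1-p^K)\,G\sum_{j\geq0}p^{Kj}q^{bj}E.
\end{equation}

We claim that $q^{bj}E\LEQ q^m+H$ for every $j\geq0$. For $j=0$ this is the hypothesis, so let $j\geq1$. If $n-bj\neq m$, then $E(n-bj)\leq H(n-bj)\leq H(n)$. If $n-bj=m$, then $n\geq m+x$, and
\[E(m)=1\leq E(m+x)\leq H(m+x)\leq H(n).\]
This proves the claim. Now $(1-p^K)G\GEQ0$, because $1-p^K$ occurs in the denominator of $G$. So the term subtracted in \eqref{almost} is $\LEQ G\,(q^m+H)$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{MainThm}} \label{sec:proof}

Put $w=yz$. Since $y>z>1$ and $m\geq w+2$, we have $y+z<w<m$. The only parts smaller than $w$ are therefore $1,x$ on one side and $z,y$ on the other. So, whether or not $z$ divides $y$,
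\begin{equation}\label{small}
a(n)=\floor{n/x}+1-r(n)\qquad\text{for }n<w.
\end{equation}
Next consider $(y,z,n)=(3,2,9)$. Here $P_2(9)=3$. If $x\leq4$, then $P_1(9)\geq4$. If $x=5$, then $P_1(9)=3$, except that the part $m+1=9$ gives a fourth partition when $m=8$ and $L>1$. This accounts for condition (2).

By Lemma \ref{easy}(a), lowering $x$ cannot decrease $a(n)$. We may thus assume that $x=y+z$, and it remains to show that $a(n)\geq0$ for all $n$, and that $a(n)>0$ for $n\geq w$ unless $(y,z,n)=(3,2,9)$.

In each case below we choose $H$ as in Proposition \ref{reduction} and show that $T=D-H\GEQ0$. Because $G\GEQ1$, and $G\GEQ1/(1-q^m)$ when $L>1$, it follows that
\begin{equation}\label{strict}
a(n)\geq T(n)\geq0,\qquad\text{and}\qquad a(n)\geq\sum_{j\geq0}T(n-jm)\quad\text{if }L>1.
\end{equation}
From $(y-2)(z-2)\geq0$ we get two inequalities that will be used repeatedly:
\begin{equation}\label{basic}
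2x\leq w+4,\qquad w+2x\leq2m.
\end{equation}

\emph{Case 1: $g=\gcd(y,z)>1$.}
Let $\ell=\lcm(y,z)$. As $z\nmid y$, we have $\ell\geq2y>x$. Also $g$ is coprime to $w+1$. Using Lemma \ref{easy}(b) twice and then Lemma \ref{easy}(a), we see that
\begin{align*}
\frac{1}{(1-q^z)(1-q^y)(1-q^{w+1})}
&\LEQ\frac{1}{(1-q^g)(1-q^\ell)(1-q^{w+1})}\\
&\LEQ\frac{1}{(1-q)(1-q^\ell)(1-q^{g(w+1)})}\\
&\LEQ\frac{1}{(1-q)(1-q^x)(1-q^{2w})}.
\end{align*}
Consequently, with $Z=1/\bigl((1-q)(1-q^x)(1-q^{4w})\bigr)$,
\begin{equation}\label{D1}
D\GEQ\frac{q^w}{(1-q)(1-q^x)(1-q^{2w})}=(q^w+q^{3w})Z.
\end{equation}

We turn to $E$. The coefficient of $q^n$ in $1/\bigl((1-q^m)(1-q^{m+1})\bigr)$ vanishes for $0<n<m$. For $n\geq m$, Lemma \ref{easy}(b) bounds it by $\floor{n/(m^2+m)}+1$. If $n\geq j(m^2+m)$ with $j\geq1$, then $n-m\geq jm^2\geq4wj$. Therefore
\[
\frac{1}{(1-q^m)(1-q^{m+1})}\LEQ1+\frac{q^m}{(1-q)(1-q^{4w})}.
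\]
Further, $\gcd(m,m+w)$ is a proper divisor of $m$, because it divides $w<m$. So $\lcm(m,m+w)\geq2(m+w)\geq4w$, and Lemma \ref{easy} gives
\[
\frac{1}{(1-q^m)(1-q^{m+w})}\LEQ\frac{1}{(1-q)(1-q^{4w})}.
\]
Inserting these bounds in \eqref{Edef} and using \eqref{basic}, we get
\[
E-q^m\LEQ\frac{q^{m+x}}{1-q^x}+(q^{2m}+q^{2m+w})Z\LEQ\frac{q^{w+x}}{1-q}+(q^{w+2x}+q^{3w})Z.
\]
Take $H$ to be the last expression. By \eqref{D1},
\[
T\GEQ(q^w-q^{w+2x})Z-\frac{q^{w+x}}{1-q}
=\frac{q^w+q^{w+x}}{(1-q)(1-q^{4w})}-\frac{q^{w+x}}{1-q}\GEQ\frac{q^w}{1-q}.
\]
In view of \eqref{strict}, this finishes Case 1.

\medskip
In the two remaining cases $y$ and $z$ are coprime, and hence so are $x$ and $w$. We first describe $H$ and $D$ in this situation. Let
\[
A(s,d)=\frac{q^s}{(1-q)(1-q^d)}.
\]
The coefficient of $q^n$ in $A(s,d)$ is the number of terms of $s,s+d,s+2d,\dots$ not exceeding $n$. It cannot increase when $s$ or $d$ is increased. Expanding \eqref{Edef} gives
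\[
E-q^m=\frac{q^{m+x}}{1-q^x}+\sum_{j\geq1}\frac{q^{m(j+1)}}{1-q^x}\left(\sum_{k=0}^jq^k+\sum_{k=1}^jq^{wk}\right).
\]
Cut each inner sum into blocks of $x$ consecutive values of $k$, the last block being possibly shorter. Within a block the exponents are incongruent modulo $x$. So a block divided by $1-q^x$ is $\LEQ q^e/(1-q)$, where $e$ is its smallest exponent. The block that starts at $k=ix$ in the first sum is present for $j\geq ix$, and the block that starts at $k=ix+1$ in the second is present for $j\geq ix+1$. Summing over $j$, we find that $E-q^m\LEQ H$ with
\begin{equation}\label{H2}
\begin{split}
H=\frac{q^{m+x}}{1-q}+A(2m,m)&+\sum_{i\geq1}A\bigl(m+ix(m+1),m\bigr)\\
&+\sum_{i\geq0}A\bigl(2m+w+ix(m+w),m\bigr).
\end{split}
\end{equation}
As $m>x$, this choice satisfies
\begin{equation}\label{TD}
T(n)=D(n)\qquad\text{for }n<m+x.
\end{equation}

Call a positive integer $n$ a \emph{gap} if $r(n)=0$, and let $\Gamma$ be the sum of $q^n$ over all gaps. Every $n$ with $r(n)>0$ can be written in exactly one way as $iy+kz$ with $0\leq i<z$ and $k\geq0$. Thus
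\[
\frac{1-q^w}{(1-q^y)(1-q^z)}=\frac1{1-q}-\Gamma.
\]
It follows that $D=\delta/(1-q^w)$, where for $n\geq0$
\begin{equation}\label{delta}
\delta(n)=\floor{\frac nx}-\floor{\frac n{w+1}}+\gamma(n)\geq0,\qquad \gamma=\frac{\Gamma}{1-q^{w+1}}.
\end{equation}

\emph{Case 2: $\gcd(y,z)=1$ and $y\geq4$.}
Here $(2y-3)(2z-3)\geq5$ and $(3y-5)(3z-5)\geq7$. Equivalently,
\[
3x\leq2(w+1)\qquad\text{and}\qquad5x\leq3(w+2).
\]
For real $u\geq0$ one has $\floor{u}-\floor{2u/3}\geq\floor{(u+1)/3}$. Indeed, both sides grow by $1$ when $u$ grows by $3$, and the inequality is clear for $0\leq u<3$. Taking $u=n/x$, we conclude that $\delta(n)$ is at least the number of terms of $2x,5x,8x,\dots$ not exceeding $n$. Hence
\begin{equation}\label{D2}
D\GEQ\sum_{t\geq0}A\bigl((3t+2)x,w\bigr).
\end{equation}
We match the terms of \eqref{D2} with those of \eqref{H2}. By \eqref{basic} and $x<w<m$,
\[
A(2x,w)=\frac{q^{2x}+q^{2x+w}}{1-q}+A(2x+2w,w)\GEQ\frac{q^{m+x}+q^{2m}}{1-q}+A(2m+w,m).
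\]
Since $5x\leq3m$,
\[
A(5x,w)\GEQ A(3m,m)=A(2m,m)-\frac{q^{2m}}{1-q}.
\]
Finally, for $i\geq1$, the bound $m\geq12$ gives
\begin{align*}
A\bigl((6i+2)x,w\bigr)&\GEQ A\bigl(m+ix(m+1),m\bigr),\\
A\bigl((6i+5)x,w\bigr)&\GEQ A\bigl(2m+w+ix(m+w),m\bigr).
\end{align*}
Adding all these inequalities, we obtain $D\GEQ H$.

For strictness we show that $D(n)>0$ whenever $n\geq x$. We already know that $\delta(n)>0$ for $x\leq n\leq w$ and for $n\geq2x$. By \eqref{basic}, only $n=w+1,w+2,w+3$ can be left. Since $1$ is a gap, $D(w+1)\geq\delta(1)>0$ and $D(w+2)\geq\gamma(w+2)>0$. If $w+3<2x$, then $z=2$ and $y\geq5$, so $3$ is a gap and $D(w+3)\geq\delta(3)>0$. This settles $L=1$. By \eqref{TD}, $T$ is positive at the $m$ consecutive integers $x,\dots,m+x-1$. So for $L>1$, \eqref{strict} gives $a(n)>0$ for all $n\geq x$.

\emph{Case 3: $(y,z)=(3,2)$.}
Now $x=5$, $w=6$, $m\geq8$, and $\Gamma=q$. Thus $D(n)=\delta(n)+D(n-6)$, and $\gamma(n)$ is $1$ if $n\equiv1\pmod7$ and $0$ otherwise. The series \eqref{H2} is largest when $m=8$, so
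\[
H\LEQ H_8=\frac{q^{13}}{1-q}+A(16,8)+\sum_{i\geq1}A(8+45i,8)+\sum_{i\geq0}A(22+70i,8).
\]
For $0\leq n\leq4$ we have $H_8(n)=0$, and $D(n)=\delta(n)$ takes the values $0,1,0,0,0$. The next values are as follows.
\begin{center}
\begin{tabular}{|c|cccccccccccc|}\hline
$n$         &5&6&7&8&9&10&11&12&13&14&15&16\\\hline
$\delta(n)$ &1&1&0&1&0&1&1&1&1&0&2&1\\
$D(n)$      &1&1&1&1&0&1&2&2&2&1&2&2\\
$H_8(n)$    &0&0&0&0&0&0&0&0&1&1&1&2\\\hline\hline
$n$         &17&18&19&20&21&22&23&24&25&26&27&28\\\hline
$\delta(n)$ &1&1&1&2&1&2&1&1&2&2&2&1\\
$D(n)$      &3&3&3&3&3&4&4&4&5&5&5&5\\
$H_8(n)$    &2&2&2&2&2&3&3&4&4&4&4&4\\\hline
\end{tabular}
\end{center}
So $D(n)\geq H_8(n)$ for $n\leq28$. Let $n\geq29$, and let $e(n)$ count the numbers
\[16,\qquad 8+45i\quad(i\geq1),\qquad 22+70i\quad(i\geq0)\]
that do not exceed $n$. Six consecutive integers contain at most one term of a progression with difference $8$, so $H_8(n)-H_8(n-6)\leq e(n)$. By induction, it is enough to prove that $\delta(n)\geq e(n)$ for $n\geq29$.

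By \eqref{delta}, $\delta(n)=2$ for $29\leq n\leq34$, and $\delta(n+35)=\delta(n)+2$ for $n\geq0$. Hence $\delta(n)\geq2=e(n)$ for $29\leq n\leq52$. The table then gives $\delta(n)\geq3=e(n)$ for $53\leq n\leq63$. Since $e(n+35)\leq e(n)+2$ for $n\geq29$, the inequality persists for all larger $n$. Therefore $T\GEQ0$.

The table and $D(n)\geq D(n-6)$ show that $D(n)>0$ for $n\geq5$, $n\neq9$, which settles strictness for $L=1$. They also show that $D(n)\geq3$ for $n\geq17$. By \eqref{TD}, $T(n)>0$ for $5\leq n<m+5$, $n\neq9$. From \eqref{H2} we have $H(m+9)\leq2$, so $T(m+9)>0$ as well. For $L>1$, \eqref{strict} now gives $a(n)>0$ for all $n\geq5$ with $n\neq9$.

The three cases cover all pairs $(y,z)$ with $z\nmid y$, and Theorem \ref{MainThm} is proved. \qed

\section{A Further Generalization} \label{sec:generalization}

We now allow any number $k\geq2$ of residues. Throughout this section $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_k$ are positive integers with
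\[\gcd(\alpha_1,\dots,\alpha_k)=\gcd(\beta_1,\dots,\beta_k)=1.\]
We study the difference
\begin{equation}\label{gendiff}
\frac{1}{(q^{\alpha_1},\dots,q^{\alpha_k};q^m)_L}-\frac{1}{(q^{\beta_1},\dots,q^{\beta_k};q^m)_L}
\end{equation}
by means of the ratio
\[
\rho(L,m)=\prod_{j=0}^{L-1}\prod_{i=1}^k\frac{\beta_i+jm}{\alpha_i+jm}.
\]

\begin{theorem}\label{GenThm}
Suppose that $\sum\alpha_i\leq\sum\beta_i$ and $\prod\alpha_i<\prod\beta_i$. Then there is an $N$, depending only on the $\alpha_i$ and $\beta_i$, with the following property. If $m\geq N$, or if $\inf_{L>0}\rho(L,m)>1$, then the coefficient of $q^n$ in \eqref{gendiff} is positive for all $n\geq N$ and all $L>0$.
\end{theorem}

Recall Schur's theorem \cite[Theorem 3.15.2]{Wi}: if $\gcd(s_1,\dots,s_t)=1$, then the coefficient of $q^n$ in $\prod_i(1-q^{s_i})^{-1}$ is asymptotic to
\[\frac{n^{t-1}}{(t-1)!\,s_1\cdots s_t}.\]
The $s_i$ need not be distinct, since all that matters is that the pole at $q=1$ has higher order than any other. For fixed $L$ and $m$, it follows that the coefficients of \eqref{gendiff} are eventually positive if $\rho(L,m)>1$ and eventually negative if $\rho(L,m)<1$. The point of Theorem \ref{GenThm} is that $N$ depends on neither $L$ nor $m$.

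We need a lemma on the effect of two factors $1-q$. Its second part is proved by the classical method of transfers \cite{HLP}.

\begin{lemma}\label{smooth}
\emph{(a)} If $0<u\leq v$, then
\[\frac{u}{(1-q)^2(1-q^u)}\LEQ\frac{v}{(1-q)^2(1-q^v)}.\]
\emph{(b)} Let $u_1,\dots,u_t$ and $v_1\leq\dots\leq v_t$ be positive integers such that $u_1+\dots+u_l\leq v_1+\dots+v_l$ for $1\leq l\leq t$. Then
\[\frac{1}{(1-q)^2\prod_l(1-q^{u_l})}\GEQ\frac{1}{(1-q)^2\prod_l(1-q^{v_l})}.\]
\emph{(c)} Let $F$ be a finite product of factors $1/(1-q^s)$ in which no $s$ occurs more than $k$ times, and let $F^*=F/(1-q)^2$. Then for $n\geq1$,
\[F(n)\leq\frac{k(1+\log n)}{n}\,F^*(n).\]
\end{lemma}

\begin{proof}
(a) The coefficient of $q^n$ on the left is $\sum_{j\geq0}u\max(n+1-ju,0)$. This is a continuous function of the real variable $u>0$. On an interval where $M=\floor{(n+1)/u}$ is constant, its derivative is
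\[\sum_{j=0}^M(n+1-2ju)=(M+1)(n+1-Mu)\geq0.\]

(b) We use induction on $\sum|u_l-v_l|$. If $u_l\leq v_l$ for all $l$, apply Lemma \ref{easy}(a). Otherwise let $l$ be the least index with $u_l>v_l$. There is an $i<l$ with $u_i<v_i$. Then $u=u_i$ and $v=u_l$ satisfy $u<v_i\leq v_l<v$, so $v-u\geq2$. Replace $u_i$ by $u+1$ and $u_l$ by $v-1$. Only the partial sums with index in $[i,l-1]$ change. They increase by $1$, and for them the hypothesis was strict. So the hypothesis still holds, while $\sum|u_l-v_l|$ has decreased. The replacement does not increase any coefficient on the left, because
\begin{multline*}
\frac{1}{(1-q^u)(1-q^v)}-\frac{1}{(1-q^{u+1})(1-q^{v-1})}\\
=\frac{q^u(1-q)(1-q^{v-u-1})}{(1-q^u)(1-q^v)(1-q^{u+1})(1-q^{v-1})}
\end{multline*}
becomes $\GEQ0$ on division by $(1-q)^2$.

(c) Logarithmic differentiation gives $nF(n)=\sum_{j=1}^n\sigma(j)F(n-j)$, where $\sigma(j)$ is the sum, with multiplicity, of those $s$ that divide $j$. Now $\sigma(j)\leq kj(1+\log j)$, and $\sum_jjF(n-j)\leq F^*(n)$.
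\end{proof}

\begin{proof}[Proof of Theorem \ref{GenThm}]
Let $\beta^*=\max\beta_i$ and $\Delta=\beta^*\sum\alpha_i$. Suppose that $1\leq J\leq L$ and $Jm>\Delta$. Write the first product in \eqref{gendiff} as $B_\alpha C_\alpha$, where $B_\alpha$ consists of the factors $1/(1-q^{\alpha_i+jm})$ with $j<J$, and $C_\alpha$ of those with $J\leq j<L$. Define $B_\beta$ and $C_\beta$ in the same way.

\emph{Step 1.} We show that
\begin{equation}\label{tail}
\frac{C_\beta}{(1-q)^2}\LEQ\frac{Jm}{Jm-\Delta}\cdot\frac{C_\alpha}{(1-q)^2}.
\end{equation}
This is trivial if $J=L$. Otherwise list the exponents $\beta_i+jm$ of $C_\beta$ as $v_1\leq\dots\leq v_t$, and put $u_l=\alpha_i+jm$ when $v_l$ is the entry $\beta_i+jm$. Fix $l$, and suppose that $n_i$ of the entries $v_1,\dots,v_l$ belong to the index $i$. If $n_i>n_h$, then $\beta_i+(J+n_i-1)m$ is among these entries, while $\beta_h+(J+n_h)m$ comes later in the list. Hence $n_i-n_h\leq1+(\beta_h-\beta_i)/m\leq\beta^*$. With $\nu=\min n_i$ we get
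\[
\sum_{e=1}^l(u_e-v_e)=\nu\sum_i(\alpha_i-\beta_i)+\sum_i(n_i-\nu)(\alpha_i-\beta_i)\leq\Delta.
\]
So Lemma \ref{smooth}(b) applies once $u_1$ is replaced by $u_1-\Delta$, which is positive. By Lemma \ref{smooth}(a), restoring $u_1$ costs a factor $u_1/(u_1-\Delta)\leq Jm/(Jm-\Delta)$. This proves \eqref{tail}.

\emph{Step 2.} Suppose that $Jm/(Jm-\Delta)\leq\lambda<\rho(J,m)$. We show that the coefficients of \eqref{gendiff} are positive beyond a threshold that depends only on $k$, $B_\alpha$, $B_\beta$, and $\lambda$.

Let $\Pi_\alpha$ and $\Pi_\beta$ be the products of the exponents in $B_\alpha$ and $B_\beta$, so that $\rho(J,m)=\Pi_\beta/\Pi_\alpha$. Choose $0<\theta<1$ with $\theta^2\rho(J,m)>\lambda$, and put $S=(1-q)^{-kJ}$. By Schur's theorem there is a nonzero polynomial $R\GEQ0$ with
\[
B_\alpha\GEQ\frac{\theta S}{\Pi_\alpha}-R,\qquad B_\beta\LEQ\frac{S}{\theta\Pi_\beta}+R.
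\]
Let $d$ be the degree of $R$ and let $c$ be the sum of its coefficients. For $C=C_\alpha$ or $C=C_\beta$, the series $SC$ has non-decreasing coefficients and is $\GEQ C/(1-q)^2$, since $kJ\geq2$. So for $n>d$, Lemma \ref{smooth}(c) gives
\[
(RC)(n)\leq\eta(n)\,(SC)(n),\qquad\eta(n)=\frac{ck(1+\log n)}{n-d}.
\]
By \eqref{tail} we also have $SC_\beta\LEQ\lambda SC_\alpha$. The coefficient of $q^n$ in $B_\alpha C_\alpha-B_\beta C_\beta$ is therefore at least
\[
\left(\frac{\theta}{\Pi_\alpha}-\frac{\lambda}{\theta\Pi_\beta}-(1+\lambda)\eta(n)\right)(SC_\alpha)(n).
\]
Here $(SC_\alpha)(n)\geq1$. The expression in parentheses does not involve $C_\alpha$ or $C_\beta$, and it tends to a positive limit. This completes Step 2.

\emph{Step 3.} Choose $m_0>\Delta$ so that $\lambda=m_0/(m_0-\Delta)$ is less than $\prod\beta_i/\prod\alpha_i$. For $m\geq m_0$ apply Step 2 with $J=1$. Then $B_\alpha$, $B_\beta$, and $\lambda$ do not depend on $m$, so one threshold serves for all $m\geq m_0$ and all $L$.

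For each $m<m_0$ with $\inf_L\rho(L,m)>1$, choose $J>\Delta/m$ so that $Jm/(Jm-\Delta)$ is less than this infimum. Step 2 gives one threshold for all $L\geq J$, and Schur's theorem gives one for each $L<J$. We have produced finitely many thresholds, and any $N$ exceeding all of them and $m_0$ will do.
\end{proof}

Berkovich and Grizzell \cite[Section 5]{BG2} asked how the truth of such an inequality for $L=1$ might imply its truth for all $L$. For large moduli we can give the following answer.

\begin{corollary}\label{Criterion}
Suppose that $\sum\alpha_i\neq\sum\beta_i$ or $\prod\alpha_i\neq\prod\beta_i$. Then for all sufficiently large $m$ the following are equivalent:
\begin{enumerate}
\item the difference \eqref{gendiff} has non-negative coefficients for every $L>0$;
\item it has non-negative coefficients for $L=1$, and $\sum\alpha_i\leq\sum\beta_i$.
\end{enumerate}
\end{corollary}

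\begin{proof}
If $\sum\alpha_i>\sum\beta_i$, then $\rho(L,m)\to0$ as $L\to\infty$, because the harmonic series diverges. By Schur's theorem, (1) then fails. So (1) implies (2).

Assume (2). Evaluating the inequality for $L=1$ at $q=e^{-t}$ and letting $t\to0^+$, we find
\[
1\leq\prod_i\frac{1-e^{-\beta_it}}{1-e^{-\alpha_it}}=\frac{\prod\beta_i}{\prod\alpha_i}\left(1+\frac t2\sum_i(\alpha_i-\beta_i)+O(t^2)\right).
\]
Hence $\prod\alpha_i\leq\prod\beta_i$. Equality would force $\sum\alpha_i\geq\sum\beta_i$, so the sums would be equal too, contrary to hypothesis. Thus Theorem \ref{GenThm} applies. For $m\geq N$, the coefficient of $q^n$ is positive if $n\geq N$, and it is the same as for $L=1$ if $n<N$.
\end{proof}

Finally we return to \eqref{maindiff}. The next result places no restriction on the modulus.

\begin{corollary}\label{DivCor}
For any $y>z>1$ there is an $N=N(y,z)$ such that $a(n)>0$ for all $n\geq N$, all $L>0$, all $m>0$, and all $1\leq x\leq y+z$. If $z\mid y$, $y<x\leq y+z$, and $m\geq yz+2$, then $a(y)=-1$.
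\end{corollary}

\begin{proof}
By Lemma \ref{easy}(a), it is enough to prove the first statement for $x=y+z$. The triples $(1,y+z,yz)$ and $(z,y,yz+1)$ have the same sum, and each has greatest common divisor $1$. For every $t$,
\[
(t+z)(t+y)(t+yz+1)-(t+1)(t+y+z)(t+yz)=yz(y-1)(z-1)>0.
\]
So $\rho(L,m)\geq\rho(1,m)>1$ for all $L$ and $m$, and Theorem \ref{GenThm} applies. The second statement follows from \eqref{small}, since $r(y)=2$ when $z\mid y$.
\end{proof}

Theorem \ref{MainThm} and Corollary \ref{DivCor} together prove Conjecture \ref{BGConj} in full.

\section{Concluding Remarks} \label{sec:conclusion}

Corollary \ref{Criterion} also bears on the proposal made in \cite[Section 5]{BG2}. It asserts that \eqref{gendiff} has non-negative coefficients for all $L$ and $m$ when the residues are
\[
\Bigl(x_1,\dots,x_t,\sum r_ix_i\Bigr)\qquad\text{and}\qquad\Bigl(r_1x_1,\dots,r_tx_t,\sum x_i\Bigr),
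\]
where the $x_i$ and $r_i$ are positive integers. In that paper it is proved for $t\leq3$, and for every $t$ when $L=1$. The two lists have equal sums. If $t\geq2$ and some $r_i>1$, their products differ, since $\sum r_ix_i<\prod r_i\cdot\sum x_i$. If the second list has greatest common divisor $1$, then so does the first. Under that condition the proposal therefore holds for every $t$ and every $L$, once $m$ is large enough in terms of the $x_i$ and $r_i$.

Three questions remain. First, for $z\nmid y$ and $m\leq yz+1$, we have proved that $a(n)\geq0$ only for $n\geq N(y,z)$. Theorem \ref{TwoThm} suggests asking whether this holds for all $n$. Second, for $z\mid y$ we have confined the negative coefficients to a bounded range but have not listed them. In particular, we have not proved \cite[Proposal 5.2]{BG1}, according to which $a(y)$ is the only one when $z=2$, $x=y+2$, and $m=2y+2$. Third, Corollary \ref{Criterion} leaves out the lists that have both equal sums and equal products, such as $(1,6,6)$ and $(2,2,9)$. For these $\rho(1,m)=1$, so the proof of Theorem \ref{GenThm} does not apply with $J=1$.

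\end{document}
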